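\documentclass{article}
\usepackage{a4wide,amsthm,amssymb,amsmath}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\str}{str}
\newcommand{\ve}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\asl}{\widehat{\mathfrak{sl}}(m|n)}
\newcommand{\agl}{\widehat{\mathfrak{gl}}(m|n)}
\allowdisplaybreaks
\begin{document}
\title{A Short Construction of the Affine Super Yangian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
We give short proofs of Ueda's theorems that the affine super Yangian $Y_{\ve_1,\ve_2}(\asl)$ has a minimalistic presentation, a coassociative coproduct and an evaluation homomorphism. The main point is the commutativity of the images of the degree one Cartan generators. For each of the two maps, it follows from one commutator formula for matrix units indexed by all integers.
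\end{abstract}

\section{Introduction}
Drinfeld's current presentation \cite{D} of the Yangian has infinitely many generators and relations, so it is hard to construct homomorphisms from it directly. Levendorskii \cite{L} found a finite presentation. Guay \cite{Gu}, in type $A$, and Guay, Nakajima and Wendlandt \cite{GNW} reduced it to relations among generators of degrees zero and one. This minimalistic presentation was used in \cite{GNW} to construct the coproduct of affine Yangians, and by Kodera \cite{K} to verify Guay's evaluation map.

The Drinfeld presentation of the Yangian of $\mathfrak{sl}(m|n)$ is due to Stukopin \cite{S} and Gow \cite{G}. Ueda \cite{U} introduced its affine version $Y=Y_{\ve_1,\ve_2}(\asl)$, for $m,n\geq2$ and $m\neq n$, and established the following three theorems. They have since been applied to $W$-superalgebras \cite{U2} and to the PBW theorem \cite{VS2}. We put $\hbar=\ve_1+\ve_2$.

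\begin{Theorem}\label{T1}
The superalgebra $Y$ is presented by the generators $x^\pm_{i,r},h_{i,r}$ with $r=0,1$ and the relations \eqref{M1}--\eqref{M7}.
\end{Theorem}
\begin{Theorem}\label{T2}
The formulas \eqref{cop} define a coassociative homomorphism $\Delta\colon Y\to Y\widehat\otimes Y$.
\end{Theorem}
\begin{Theorem}\label{T3}
If $\hbar c=(n-m)\ve_1$, the formulas \eqref{ev1}--\eqref{ev3} define a non-trivial homomorphism from $Y$ to the degreewise completion of $U(\agl)/(z-1)$.
\end{Theorem}

We reprove all three, with no further condition on $\ve_1,\ve_2\in\C$. Apart from standard facts on Lie superalgebras, we quote only Yamane's presentation of $\asl$. It is needed already to write down \eqref{cop}.

For both $\Delta$ and $\ev$, the difficult relation is $[h_{i,1},h_{j,1}]=0$. For $\Delta$, the proof in \cite{U} follows \cite{GNW}. It introduces completed elements $J(h_i)$ and moves them by Weyl group operators. The odd roots need a separate argument, and the last cancellation is referred to \cite{GNW}. We use neither $J(h_i)$ nor the Weyl group. A short induction, independent of parity, gives one formula (Proposition~\ref{root}), after which $[\Delta(h_{i,1}),\Delta(h_{j,1})]$ cancels term by term. For $\ev$, the proof in \cite{U} follows \cite{K} and expands sixteen commutators of infinite quadratic sums. We write the required commutator as $W-\omega(W)$, where $\omega$ is the transposition and $W$ is a single visibly symmetric sum \eqref{W}.

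For Theorem~\ref{T1}, the closest work is that of Volkov and Stukopin \cite{VS}, who treat $\ve_1=\ve_2$ and arbitrary parity sequences. Section 3 follows their scheme; in particular, the comparison of two adjacent nodes in Lemma~\ref{mixed} is theirs. We allow two parameters, and we replace their logarithmic generators by the identity \eqref{two}. The description of the current relations by polynomials and shift operators is in the spirit of \cite{L,GT}. The easy relations for $\Delta$ are checked as in \cite{GNW}. Periodic indices are standard (see \cite{FFNR,VS}), and our grouping of roots into triples is modelled on Kohno's rank two criterion for flatness \cite{Ko}.

Section 2 sets up the periodic matrix units. Sections 3, 4 and 5 prove Theorems \ref{T1}, \ref{T2} and \ref{T3}, respectively.

\section{Preliminaries}
Fix $m,n\geq2$ with $m\neq n$. Put $N=m+n\geq5$ and $I=\Z/N\Z$. The sign $\equiv$ means congruence modulo $N$, and $\delta(P)$ is $1$ or $0$ according as $P$ is true or false. Let $p\colon\Z\to\{0,1\}$ be the $N$-periodic function equal to $0$ on $1,\dots,m$ and to $1$ on $m+1,\dots,N$. Put $\sigma_a=(-1)^{p(a)}$ and $|ab|=p(a)+p(b)$. Brackets are supercommutators, and $\{x,y\}=xy+yx$.

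\begin{Definition}
The Lie superalgebra $\agl$ is spanned by $X(r)=X\otimes t^r$, for $X\in\mathfrak{gl}(m|n)$ and $r\in\Z$, and by central elements $c,z$, with
\[
[X(r),X'(s)]=[X,X'](r+s)+r\delta_{r+s,0}\bigl(\str(XX')c+\str(X)\str(X')z\bigr).
\]
The subalgebra $\g=\asl$ is spanned by $c$ and the $X(r)$ with $\str X=0$. We grade both by $\deg X(r)=r$ and $\deg c=\deg z=0$.
\end{Definition}
The need for the term in $z$ is explained in the corrected version of \cite{K}. Define $e_{a,b}$ for all $a,b\in\Z$ by
\[
e_{i+rN,j+sN}=E_{i,j}(s-r)-\delta_{i,j}\delta_{r,s}\,r\sigma_ic\qquad(1\leq i,j\leq N),
\]
and put $d_a=\sigma_ae_{a,a}$. Thus $e_{a+N,b+N}=e_{a,b}$ for $a\neq b$, while $d_{a+N}=d_a-c$. The bracket becomes
\begin{equation}\label{br}
[e_{a,b},e_{k,l}]=\delta(b\equiv k)\,e_{a,l+b-k}-(-1)^{|ab||kl|}\delta(a\equiv l)\,e_{k+a-l,b}+\zeta,
\end{equation}
where $\zeta=r\sigma_a\sigma_kz$ if $b-a=k-l=rN$ with $r\in\Z$, and $\zeta=0$ otherwise. The transposition $\omega(e_{a,b})=e_{b,a}$, fixing $c$ and $z$, extends to an anti-involution of $U(\agl)$. Anti-involutions carry no signs here: $\omega(xy)=\omega(y)\omega(x)$, so $\omega[x,y]=[\omega y,\omega x]$.

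The Chevalley generators
\[
x_i^+=e_{i,i+1},\qquad x_i^-=\sigma_ie_{i+1,i},\qquad h_i=d_i-d_{i+1}
\]
depend only on $i\in I$, and $x_i^\pm$ is odd exactly for $i=0,m$. Define matrices indexed by $I$ by
\[
a_{i,i}=\sigma_i+\sigma_{i+1},\qquad a_{i,i+1}=a_{i+1,i}=-\sigma_{i+1},\qquad b_{i,i+1}=-b_{i+1,i}=-\sigma_{i+1},
\]
with all other entries zero. If $a_{i,j}\neq0$, then $x_i^+$ and $x_j^+$ are not both odd.

\begin{Proposition}[{\cite[Theorem 4.1.1]{Y}}]\label{Yam}
The Lie superalgebra $\g$ is presented by $x_i^\pm,h_i$ $(i\in I)$ and the relations
\begin{gather*}
[h_i,h_j]=0,\quad[h_i,x_j^\pm]=\pm a_{i,j}x_j^\pm,\quad[x_i^+,x_j^-]=\delta_{i,j}h_i,\quad(\ad x_i^\pm)^{1+|a_{i,j}|}x_j^\pm=0\quad(i\neq j),\\
[x_i^\pm,x_i^\pm]=0,\qquad[[x_{i-1}^\pm,x_i^\pm],[x_i^\pm,x_{i+1}^\pm]]=0\qquad(i=0,m).
\end{gather*}
\end{Proposition}

Let $\h=\bigoplus_{i\in I}\C h_i$. Define $\alpha_{a,b}\in\h^*$ by $[h,e_{a,b}]=\alpha_{a,b}(h)e_{a,b}$, and put $\alpha_i=\alpha_{i,i+1}$. Then $\alpha_j(h_i)=a_{i,j}$ and $\alpha_{a,b}=\alpha_{a,k}+\alpha_{k,b}$, and $\alpha_{a,b}$ depends only on the residues of $a$ and $b$. Since $m\neq n$, every diagonal matrix is the sum of a supertraceless matrix and a scalar one. Hence
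\begin{equation}\label{indep}
\text{the linear relations among the $\alpha_i\in\h^*$ $(i\in I)$ are the multiples of }\textstyle\sum_i\alpha_i=0.
\end{equation}
The invariant form with $\kappa(X(r),X'(s))=\delta_{r+s,0}\str(XX')$ and $\kappa(c,\g)=0$ pairs the root spaces $\g_\alpha$ and $\g_{-\alpha}$ perfectly. For $\alpha>0$, choose bases with $\kappa(x_\alpha^k,x_{-\alpha}^l)=\delta_{k,l}$. Imaginary roots vanish on $\h$. Positive real roots correspond to pairs $a<b$ with $a\not\equiv b$, taken up to simultaneous translation by $N\Z$, and the dual vectors are $e_{a,b}$ and $\sigma_ae_{b,a}$.

Finally, the degreewise completion \cite{MNT} of a graded algebra $A=\bigoplus_iA(i)$ is
\[
\widehat A=\bigoplus_i\varprojlim_M A(i)\Big/\sum_{r>M}A(i-r)A(r).
\]
A series in $A(i)$ converges, in any order, if for every $M$ almost all its terms have a right factor of degree greater than $M$. All the series below have this property. Multiplication, degree preserving homomorphisms and degree reversing anti-involutions are continuous, so they extend to completions.

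\section{The minimalistic presentation of the affine super Yangian}
Put $\beta_{i,j}=b_{i,j}(\ve_1-\ve_2)/2$.
\begin{Definition}[\cite{U}]
The affine super Yangian $Y$ has generators $x_{i,r}^\pm,h_{i,r}$ $(i\in I,\ r\geq0)$, of which only $x_{0,r}^\pm$ and $x_{m,r}^\pm$ are odd, and relations
\begin{gather}
[h_{i,r},h_{j,s}]=0,\label{Y1}\\
[x_{i,r}^+,x_{j,s}^-]=\delta_{i,j}h_{i,r+s},\label{Y2}\\
[h_{i,0},x_{j,r}^\pm]=\pm a_{i,j}x_{j,r}^\pm,\label{Y3}\\
[h_{i,r+1},x_{j,s}^\pm]-[h_{i,r},x_{j,s+1}^\pm]=\pm\tfrac{\hbar}{2}a_{i,j}\{h_{i,r},x_{j,s}^\pm\}-\beta_{i,j}[h_{i,r},x_{j,s}^\pm],\label{Y4}\\
[x_{i,r+1}^\pm,x_{j,s}^\pm]-[x_{i,r}^\pm,x_{j,s+1}^\pm]=\pm\tfrac{\hbar}{2}a_{i,j}\{x_{i,r}^\pm,x_{j,s}^\pm\}-\beta_{i,j}[x_{i,r}^\pm,x_{j,s}^\pm],\label{Y5}\\
\sum_{w\in\mathfrak S_l}\ad x_{i,r_{w(1)}}^\pm\cdots\ad x_{i,r_{w(l)}}^\pm(x_{j,s}^\pm)=0\qquad(i\neq j,\ l=1+|a_{i,j}|),\label{Y6}\\
[x_{i,r}^\pm,x_{i,s}^\pm]=0\qquad(i=0,m),\label{Y7}\\
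[[x_{i-1,r}^\pm,x_{i,0}^\pm],[x_{i,0}^\pm,x_{i+1,s}^\pm]]=0\qquad(i=0,m).\label{Y8}
\end{gather}
\end{Definition}
Put $H_i=h_{i,1}-\frac\hbar2h_{i,0}^2$, and extend $H(h_i)=H_i$ linearly to $\h$. Theorem~\ref{T1} has the following precise form.

\begin{Theorem}\label{Mini}
Let $\widetilde Y$ be the superalgebra with generators $x_{i,r}^\pm,h_{i,r}$ $(i\in I,\ r=0,1)$ and relations
\begin{gather}
[h_{i,r},h_{j,s}]=0,\label{M1}\\
[x_{i,r}^+,x_{j,s}^-]=\delta_{i,j}h_{i,r+s}\qquad(r+s\leq1),\label{M2}\\
[h_{i,0},x_{j,r}^\pm]=\pm a_{i,j}x_{j,r}^\pm,\label{M3}\\
[H_i,x_{j,0}^\pm]=\pm a_{i,j}(x_{j,1}^\pm-\beta_{i,j}x_{j,0}^\pm),\label{M4}\\
[x_{i,1}^\pm,x_{j,0}^\pm]-[x_{i,0}^\pm,x_{j,1}^\pm]=\pm\tfrac\hbar2a_{i,j}\{x_{i,0}^\pm,x_{j,0}^\pm\}-\beta_{i,j}[x_{i,0}^\pm,x_{j,0}^\pm],\label{M5}\\
(\ad x_{i,0}^\pm)^{1+|a_{i,j}|}x_{j,0}^\pm=0\qquad(i\neq j),\label{M6}\\
[x_{i,0}^\pm,x_{i,0}^\pm]=0,\qquad[[x_{i-1,0}^\pm,x_{i,0}^\pm],[x_{i,0}^\pm,x_{i+1,0}^\pm]]=0\qquad(i=0,m).\label{M7}
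\end{gather}
Then the natural map $\widetilde Y\to Y$ is an isomorphism.
\end{Theorem}

In $\widetilde Y$, define
\[
S_j^\pm=\pm a_{j+1,j}^{-1}\ad H_{j+1}+\beta_{j+1,j},\qquad x_{j,r}^\pm=(S_j^\pm)^rx_{j,0}^\pm,\qquad h_{j,r}=[x_{j,r}^+,x_{j,0}^-].
\]
For $r\leq1$ these are the given generators. The operator $S_j^\pm$ commutes with $\ad h_{i,0}$ and $\ad H_i$. Applying its powers to \eqref{M3} and \eqref{M4} gives \eqref{Y3} and
\begin{equation}\label{shift}
[H_i,x_{j,s}^\pm]=\pm a_{i,j}(x_{j,s+1}^\pm-\beta_{i,j}x_{j,s}^\pm).
\end{equation}
Given \eqref{Y3}, this is the case $r=0$ of \eqref{Y4}. So \eqref{shift} holds in $Y$ too, and $\widetilde Y\to Y$ sends our elements to the generators with the same names. It remains to prove \eqref{Y1}--\eqref{Y8} in $\widetilde Y$.

The relations of $\widetilde Y$ admit an anti-involution $\omega$ which fixes $h_{i,0}$ and $h_{i,1}$ and sends $x_{i,r}^\pm$ to $\sigma_ix_{i,r}^\mp$ for $r\leq1$, hence for all $r$. So it suffices to prove \eqref{Y5}--\eqref{Y8} with the sign $+$.

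Fix \emph{letters} $(j_1,\epsilon_1),\dots,(j_l,\epsilon_l)\in I\times\{\pm\}$. A \emph{word} is the linear map $\C[u_1,\dots,u_l]\to\widetilde Y$ which sends $u_1^{r_1}\cdots u_l^{r_l}$ to the product of the $x_{j_t,r_t}^{\epsilon_t}$ in some fixed order. An \emph{expression} is a finite sum of maps $f\mapsto F(gf)$, where $F$ is a word and $g$ is a polynomial. We write $x_j^\pm(f)$ for the one-letter word.

\begin{Lemma}\label{ker}
Let $F$ be an expression in at most four letters, and let $j\in I$. Then $\ker F$ is stable under multiplication by $\sum_{t:\,j_t=j}\epsilon_tu_t$. Consequently, \eqref{Y2} and \eqref{Y5} hold for $i\neq j$, \eqref{Y6} holds for $a_{i,j}=0$, and \eqref{Y8} holds.
\end{Lemma}
\begin{proof}
By \eqref{shift}, $[H(h),F(f)]=F\bigl((\gamma+\sum_t\epsilon_t\alpha_{j_t}(h)u_t)f\bigr)$ for a scalar $\gamma$. By \eqref{indep}, we can choose $h$ with $\alpha_{j_t}(h)=\delta_{j_t,j}$ for all $t$. This proves the first assertion. Each listed relation says that an expression vanishes on the monomials in certain variables, each of which is the only variable attached to its node. For the monomial $1$, this is a defining relation of $\widetilde Y$.
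\end{proof}

Let $i\neq j$. The element $x_{i,0}^-$ supercommutes with all $x_{j,s}^+$, so applying $\ad x_{i,0}^-$ to \eqref{Y5} gives \eqref{Y4} with the sign $+$. Applying $\omega$ then gives \eqref{Y4} with the sign $-$, but with $h_{i,r}$ replaced by $h'_{i,r}=[x_{i,0}^+,x_{i,r}^-]$.

Put $\xi_i=\sum_{r\geq0}h_{i,r}v^{-r-1}$, and suppose that \eqref{Y4} holds for some $i,j$ and some sign. Together with \eqref{Y3}, it says that
\[
[\xi_i,x_j^\pm((v-u+\beta_{i,j})f)]=\pm a_{i,j}x_j^\pm(f)\pm\tfrac\hbar2a_{i,j}\{\xi_i,x_j^\pm(f)\}.
\]
Since $\{\xi_i,x\}=[\xi_i,x]+2x\xi_i$, this is equivalent to
\[
[\xi_i,x_j^\pm(f)]=x_j^\pm(Gf)(1+\hbar\xi_i),\qquad G=\frac{\pm a_{i,j}}{v-u+\beta_{i,j}\mp\hbar a_{i,j}/2}\in\C[u][[v^{-1}]].
\]
In particular, $(1+\hbar\xi_i)x_j^\pm(f)=x_j^\pm((1+\hbar G)f)(1+\hbar\xi_i)$. Let $F$ be an expression in two such letters, with series $G_1$ and $G_2$, and possibly further letters with $G=0$. The Leibniz rule gives
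\begin{equation}\label{two}
[\xi_i,F(f)]=F\bigl((G_1+G_2+\hbar G_1G_2)f\bigr)(1+\hbar\xi_i).
\end{equation}

\begin{Lemma}
The relations \eqref{Y5}, \eqref{Y6} and \eqref{Y7} hold.
\end{Lemma}
\begin{proof}
Let $\mu(u_1^ru_2^s)=x_{i,r}^+x_{i,s}^+$. The remaining relations say that $F(f)=0$ for all $f$ symmetric in $u_1,u_2$, where
\begin{itemize}
\item $F(f)=\mu((u_1-u_2-\hbar a_{i,i}/2)f)$, for \eqref{Y5} with $i=j\neq0,m$;
\item $F=\mu$, for \eqref{Y7}, which implies \eqref{Y5} with $i=j=0,m$;
\item $F(u_1^ru_2^{r'}u_3^s)=[x_{i,r}^+,[x_{i,r'}^+,x_{j,s}^+]]$, for \eqref{Y6} with $j=i\pm1$.
\end{itemize}
In each case $F(1)=0$. By Lemma~\ref{ker}, $\ker F$ is stable under $u_1+u_2$, and under $u_3$ when it occurs. Let $k$ be a neighbour of $i$. In the last case take $k\neq j$, so that $a_{k,j}=0$. Apply \eqref{two} to $\xi_k$. Since $1+\hbar\xi_k$ is invertible, $\ker F$ is stable under every coefficient of $G_1+G_2+\hbar G_1G_2$. The coefficient of $v^{-3}$ is $a_{k,i}(u_1^2+u_2^2)$ plus a polynomial in $u_1+u_2$. Hence $\ker F$ contains all polynomials symmetric in $u_1,u_2$.
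\end{proof}

Let $\nu_j(u_1^ru_2^s)=[x_{j,r}^+,x_{j,s}^-]$. If \eqref{Y4} holds for $i,j$ with both signs, then \eqref{two} reads
\begin{equation}\label{nu}
[\xi_i,\nu_j(f)]=\nu_j\!\left(\frac{a_{i,j}(u_1-u_2)f}{(v-u_1+\beta_{i,j}-\hbar a_{i,j}/2)(v-u_2+\beta_{i,j}+\hbar a_{i,j}/2)}\right)(1+\hbar\xi_i).
\end{equation}
If $i\neq j$ and we know only that $h_{i,r}=h'_{i,r}$ for $r\leq q$, the same computation proves \eqref{nu} modulo $v^{-q-2}$.

\begin{Lemma}\label{mixed}
The relation \eqref{Y2} holds.
\end{Lemma}
\begin{proof}
We show by induction on $q$ that $\nu_j((u_1-u_2)f)=0$ for all $j$ and all $f$ of degree less than $q$. The case $q=1$ is \eqref{M2}. Assume the assertion for $q$. Then $h_{i,r}=h'_{i,r}$ for $r\leq q$, and Lemma~\ref{ker} gives $\nu_j((u_1-u_2)^2g)=0$ for $\deg g<q$. So, for $f$ homogeneous of degree $q$,
\[
\nu_j((u_1-u_2)f)=f(1,1)\,O_j,\qquad\text{where }O_j=\nu_j((u_1-u_2)u_1^q).
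\]
Let $i,j$ be adjacent, and let $r+s=q+1$ with $1\leq r\leq q$. Take $f=u_1^s$ in \eqref{nu} and compare coefficients of $v^{-r-1}$. The coefficient of $v^{-r-1}$ in the reciprocal of the denominator has top degree part $\sum_{e=0}^{r-1}u_1^eu_2^{r-1-e}$. All other contributions have lower degree and vanish by induction. Therefore
\[
[h_{i,r},h_{j,s}]=r\,a_{i,j}O_j.
\]
If $q=1$, then $O_j=0$ by \eqref{M1}. If $q\geq2$, the equality $[h_{i,1},h_{j,q}]=-[h_{j,q},h_{i,1}]$ gives $O_j=-qO_i$. By symmetry $O_i=-qO_j$, so $O_j=0$ again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Mini}]
Only \eqref{Y1} and \eqref{Y4} remain. We now know that $\omega(h_{i,r})=h'_{i,r}=h_{i,r}$, so \eqref{Y4} holds for $i\neq j$. The right side of \eqref{nu} vanishes by Lemma~\ref{mixed}, which gives \eqref{Y1} for $i\neq j$.

Let $Z(r,s)$ be the difference of the two sides of \eqref{Y4}, for $i=j$ and the sign $+$. Applying $\ad x_{i,0}^-$ to \eqref{Y5} gives $Z(r,s)=\pm Z(s,r)$. Since $Z(0,r)=0$ by \eqref{shift}, we get $Z(r,0)=0$. As $H_{i+1}$ commutes with all $h_{i,r}$, it follows that $Z(r,s)=(S_i^+)^sZ(r,0)=0$. The sign $-$ follows by $\omega$. Now \eqref{nu} applies with $i=j$ and gives the rest of \eqref{Y1}.
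\end{proof}

By Proposition~\ref{Yam}, there is a homomorphism $U(\g)\to Y$ with $x_i^\pm\mapsto x_{i,0}^\pm$ and $h_i\mapsto h_{i,0}$. It commutes with $\omega$, and we omit it from the notation. By \eqref{shift} and \eqref{Y2}, its image and the $H_i$ generate $Y$.

\begin{Corollary}\label{crit}
Let $A$ be a superalgebra with a parity preserving anti-involution $\omega$, and let $U(\g)\to A$ be a homomorphism commuting with $\omega$. Let $T_i\in A$ $(i\in I)$ be even, $\omega$-invariant and commute with $\h$. Let $X_i\in A$ have the parity of $x_i^+$. Suppose that
\begin{gather}
[X_i,x_j^-]=\delta_{i,j}(T_i+\tfrac\hbar2h_i^2),\label{R1}\\
[T_i,x_j^+]=a_{i,j}(X_j-\beta_{i,j}x_j^+),\label{R2}\\
[X_i,x_j^+]-[x_i^+,X_j]=\tfrac\hbar2a_{i,j}\{x_i^+,x_j^+\}-\beta_{i,j}[x_i^+,x_j^+],\label{R3}\\
[T_i,T_j]=0.\label{R4}
\end{gather}
Then $U(\g)\to A$ extends uniquely to a homomorphism $Y\to A$ with $H_i\mapsto T_i$. It sends $x_{i,1}^+$ to $X_i$ and $x_{i,1}^-$ to $\sigma_i\omega(X_i)$.
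\end{Corollary}
\begin{proof}
By \eqref{R2} with $i=j+1$, the element $X_j$ has weight $\alpha_j$. All other relations in Theorem~\ref{Mini} are relations of $\g$, or hypotheses, or images of these under $\omega$.
\end{proof}

\section{Coproduct for the affine super Yangian}
Grade $Y$ by $\deg x_{i,r}^\pm=\pm\delta_{i,0}$ and $\deg h_{i,r}=0$. Let $Y\widehat\otimes Y$ be the degreewise completion of the tensor product of superalgebras $Y\otimes Y$. The map $\square y=y\otimes1+1\otimes y$ preserves brackets. We prove Theorem~\ref{T2} in the following form.

\begin{Theorem}\label{Cop}
There is a unique homomorphism $\Delta\colon Y\to Y\widehat\otimes Y$ such that
\begin{equation}\label{cop}
\Delta(y)=\square y\quad(y\in\g),\qquad
\Delta(h_{i,1})=\square h_{i,1}+\hbar\,h_i\otimes h_i-\hbar\sum_{\alpha>0}\sum_k\alpha(h_i)\,x_{-\alpha}^k\otimes x_\alpha^k.
\end{equation}
It is coassociative.
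\end{Theorem}

For $y\in\g$ and $h\in\h$, put
\begin{gather*}
\Omega=\sum_{\alpha>0}\sum_kx_{-\alpha}^k\otimes x_\alpha^k,\qquad\theta(y)=[y\otimes1,\Omega],\\
T(h)=\square H(h)+\hbar\theta(h),\qquad X_i=\square x_{i,1}^++\hbar\theta(x_i^+).
\end{gather*}
The second formula in \eqref{cop} says that $\Delta(H_i)=T(h_i)$. We will apply Corollary~\ref{crit} to $T_i=T(h_i)$, with $U(\g)$ mapped by $\square$ and with the anti-involution $\omega(y\otimes y')=\omega(y')\otimes\omega(y)$. This anti-involution fixes each $\sum_kx_{-\alpha}^k\otimes x_\alpha^k$, since it produces another pair of dual bases. Hence it fixes $\Omega$ and $T(h)$. Clearly $T(h)$ commutes with $\square\h$.

\begin{Lemma}\label{easy}
The relations \eqref{R1}--\eqref{R3} hold.
\end{Lemma}
\begin{proof}
For $y\in\g_\alpha$ with $\alpha>0$, contract the first factor of $[\square x_j^+,\Omega]$ with $\kappa(y,\cdot)$, computing in $\g\otimes\g$. By invariance, the result is $[y,x_j^+]-[y,x_j^+]=0$. So only the term with first factor in $\h$ survives, and $[\square x_j^+,\Omega]=h_j\otimes x_j^+$. Applying $\omega$ gives $[\Omega,\square x_j^-]=x_j^-\otimes h_j$. By the Jacobi identity,
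\[
[\theta(y),\square x_j^+]=\theta([y,x_j^+])+[h_j,y]\otimes x_j^+,\qquad
[\theta(y),\square x_j^-]=\theta([y,x_j^-])+[y,x_j^-]\otimes h_j.
\]
The second formula with $y=x_i^+$ gives \eqref{R1}, and the first with $y=h_i$ gives \eqref{R2}. The first formula also gives
\[
[\theta(x_i^+),\square x_j^+]-[\square x_i^+,\theta(x_j^+)]=a_{i,j}(x_i^+\otimes x_j^++x_j^+\otimes x_i^+)=\tfrac12a_{i,j}\bigl(\{\square x_i^+,\square x_j^+\}-\square\{x_i^+,x_j^+\}\bigr).
\]
Together with \eqref{M5}, this is \eqref{R3}.
\end{proof}

The next proposition replaces the Weyl group arguments of \cite[Proposition 3.21]{GNW} and \cite[Section 4]{U}.

\begin{Proposition}\label{root}
Let $a<b$ with $a\not\equiv b$, and let $h\in\h$ satisfy $\alpha_{a,b}(h)=0$. Then, in $Y$,
\[
[H(h),e_{a,b}]+\hbar\sum_{a<k<b}\sigma_k\alpha_{a,k}(h)\,e_{a,k}e_{k,b}\in\C e_{a,b}.
\]
Terms with $k\equiv a$ or $k\equiv b$ have coefficient zero and are omitted.
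\end{Proposition}
\begin{proof}
We use induction on $b-a$. The case $b=a+1$ follows from \eqref{M4}. Let $b=a+2$, so that $e_{a,b}=[x_a^+,x_{a+1}^+]$ and $\alpha_{a+1}(h)=-\alpha_a(h)$. Modulo $\C e_{a,b}$, the relations \eqref{M4} and \eqref{M5} give
\[
[H(h),e_{a,b}]=\alpha_a(h)\bigl([x_{a,1}^+,x_{a+1,0}^+]-[x_{a,0}^+,x_{a+1,1}^+]\bigr)=-\hbar\sigma_{a+1}\alpha_a(h)\,x_a^+x_{a+1}^+.
\]
Now let $b-a\geq3$. There are $l,l'$ between $a$ and $b$ such that $a,b,l,l'$ are pairwise incongruent. Indeed, take $a+1$ and $a+2$ if $b-a<N$; otherwise every residue is available. By \eqref{indep}, the forms $\alpha_{a,b},\alpha_{a,l},\alpha_{a,l'}$ are independent. So $h$ is the sum of two elements of $\ker\alpha_{a,b}$, one killed by $\alpha_{a,l}$ and the other by $\alpha_{a,l'}$. By linearity, we may assume that $\alpha_{a,l}(h)=0$. Then $\alpha_{l,b}(h)=0$ and $\alpha_{l,k}(h)=\alpha_{a,k}(h)$.

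Apply $\ad H(h)$ to $e_{a,b}=[e_{a,l},e_{l,b}]$ and use the induction hypothesis for both factors. Only indices $k\not\equiv a,l,b$ contribute, and for these
\[
[e_{a,k}e_{k,l},e_{l,b}]=e_{a,k}e_{k,b}=[e_{a,l},e_{l,k}e_{k,b}].
\]
The two factors supply the terms with $k<l$ and with $k>l$, respectively.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Cop}]
Put $t_{a,b}=\sigma_ae_{b,a}\otimes e_{a,b}$. Then $\theta(h)=-\sum_{a<b}\alpha_{a,b}(h)t_{a,b}$. In this proof, the indices in a sum are pairwise incongruent. Sums over pairs $a<b$ or triples $a<k<b$ are taken up to simultaneous translation by $N\Z$.

For such a triple, let $\eta=(-1)^{|ak||kb|}$. We have $\eta e_{k,a}e_{b,k}=e_{b,k}e_{k,a}-e_{b,a}$ and $\eta e_{k,b}e_{a,k}=e_{a,k}e_{k,b}-e_{a,b}$. Hence
\begin{align*}
[t_{a,k},t_{k,b}]&=\sigma_a\sigma_k\eta\,(e_{k,a}e_{b,k}\otimes e_{a,k}e_{k,b}-e_{b,k}e_{k,a}\otimes e_{k,b}e_{a,k})\\
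&=\sigma_a\sigma_k(e_{b,k}e_{k,a}\otimes e_{a,b}-e_{b,a}\otimes e_{a,k}e_{k,b}).
\end{align*}
Now combine Proposition~\ref{root} with its image under $\omega$. The unspecified scalar enters $[H(h),e_{a,b}]$ and $[H(h),e_{b,a}]$ with opposite signs, so it drops out of $[\square H(h),t_{a,b}]$. We obtain
\begin{equation}\label{key}
[\square H(h),t_{a,b}]=\hbar\sum_{k:\,a<k<b}\alpha_{a,k}(h)[t_{a,k},t_{k,b}]\qquad\text{if }\alpha_{a,b}(h)=0.
\end{equation}

Fix $h,h'\in\h$ and put $\langle\alpha,\alpha'\rangle=\alpha(h)\alpha'(h')-\alpha(h')\alpha'(h)$. The element $\alpha_{a,b}(h')h-\alpha_{a,b}(h)h'$ is killed by $\alpha_{a,b}$. The form $\alpha_{a,k}$ takes on it the value $\langle\alpha_{a,k},\alpha_{a,b}\rangle=\langle\alpha_{a,k},\alpha_{k,b}\rangle$. So \eqref{key} yields
\[
[\square H(h),\theta(h')]-[\square H(h'),\theta(h)]=-\hbar\Sigma,\qquad\Sigma=\sum_{a<k<b}\langle\alpha_{a,k},\alpha_{k,b}\rangle[t_{a,k},t_{k,b}].
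\]
On the other hand, $[\theta(h),\theta(h')]$ is the sum of $\langle\alpha_{a,b},\alpha_{k,l}\rangle[t_{a,b},t_{k,l}]$ over unordered pairs of positive real roots. The bracket vanishes unless $b\equiv k$ or $l\equiv a$. If both congruences hold, the coefficient vanishes. If exactly one holds, the pair consists of the two halves of a unique triple. Hence $[\theta(h),\theta(h')]=\Sigma$, and
\[
[T(h),T(h')]=\square[H(h),H(h')]-\hbar^2\Sigma+\hbar^2\Sigma=0.
\]
This is \eqref{R4}, so $\Delta$ exists and is unique by Lemma~\ref{easy} and Corollary~\ref{crit}.

Since $\Delta$ preserves degrees, $(\Delta\otimes1)\Delta$ and $(1\otimes\Delta)\Delta$ are homomorphisms from $Y$ to the completion of $Y^{\otimes3}$. They agree on $\g$. Both send $H_i$ to
\[
H_i\otimes1\otimes1+1\otimes H_i\otimes1+1\otimes1\otimes H_i+\hbar\bigl(\theta(h_i)_{12}+\theta(h_i)_{13}+\theta(h_i)_{23}\bigr),
\]
so they are equal.
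\end{proof}

\section{Evaluation map for the affine super Yangian}
Let $\widehat U$ be the degreewise completion of the quotient of $U(\agl)$ by the relations $z=1$ and $\hbar c=(n-m)\ve_1$. For $a,b,q\in\Z$, put
\[
P_{a,b}^q=\sum_{j\leq q}\sigma_je_{a,j}e_{j,b}\in\widehat U,\qquad L_a=P_{a,a}^{a-1}.
\]
Then $\omega(P_{a,b}^q)=P_{b,a}^q$ and $L_{a+N}=L_a$. Fix $\rho_0\in\C$, and define $\rho_i$ for $i\in\Z$ by $\rho_i=\rho_{i-1}-\sigma_i\ve_1$.

\begin{Theorem}\label{Ev}
There is a unique homomorphism $\ev\colon Y\to\widehat U$ which sends $x_{i,0}^\pm$ to $x_i^\pm$ and $h_{i,0}$ to $h_i$, and satisfies
\begin{align}
\ev(x_{i,1}^+)&=\rho_ix_i^++\hbar P_{i,i+1}^i,\label{ev1}\\
\ev(x_{i,1}^-)&=\rho_ix_i^-+\hbar\sigma_iP_{i+1,i}^i,\label{ev2}\\
\ev(h_{i,1})&=\rho_ih_i+\hbar\bigl(\sigma_iP_{i,i}^i-\sigma_{i+1}P_{i+1,i+1}^i-d_id_{i+1}\bigr).\label{ev3}
\end{align}
\end{Theorem}
Take $i=1,\dots,N$, with $N$ representing the node $0$, and rewrite each $e_{a,b}$ in terms of the $E_{k,l}(s)$. These become the formulas of \cite[Theorem 5.1]{U}, whose parameter $\alpha$ is our $\rho_0$. For any $c\in\C$ with $\hbar c=(n-m)\ve_1$, the algebra $\widehat U$ acts on Verma modules of level $c$ with $z=1$, and $x_i^-$ acts non-trivially. So Theorem~\ref{Ev} implies Theorem~\ref{T3}.

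Let $X_i$ be the right side of \eqref{ev1}. Then the right side of \eqref{ev2} is $\sigma_i\omega(X_i)$, and that of \eqref{ev3} is $T_i+\frac\hbar2h_i^2$, where
\[
T_i=\rho_ih_i+\hbar(D_i-D_{i+1}),\qquad D_a=\tfrac12d_a^2+\sigma_aL_a.
\]
From $d_{a+N}=d_a-c$, we get
\[
X_{i+N}-X_i=((n-m)\ve_1-\hbar c)x_i^+=0,\qquad T_{i+N}-T_i=((n-m)\ve_1-\hbar c)h_i=0.
\]
This is the only use of the condition on $c$. It lets us choose integer representatives of the nodes freely, so the node $0$ needs no separate treatment. Each $T_i$ is $\omega$-invariant and commutes with all $d_a$. By Corollary~\ref{crit}, it remains to prove \eqref{R1}--\eqref{R4}.

\begin{Lemma}\label{P}
For $k\neq l$, we have
\begin{align*}
[P_{a,b}^q,e_{k,l}]={}&\delta(b\equiv k)P_{a,l+b-k}^q-(-1)^{|ab||kl|}\delta(a\equiv l)P_{k+a-l,b}^q\\
&+\sigma_k(-1)^{|kb||kl|}\sum_{(k',l')}\bigl(\delta(k'\leq q)-\delta(l'\leq q)\bigr)e_{a,l'}e_{k',b}+R.
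\end{align*}
Here $(k',l')$ runs over the translates of $(k,l)$ by $N\Z$. The term $R$ is zero unless $k\equiv l$, in which case
\[
R=\frac{k-l}{N}\sigma_k\bigl(\delta(b+l-k\leq q)e_{a,b+l-k}+\delta(a+k-l\leq q)e_{a+k-l,b}\bigr).
\]
\end{Lemma}
\begin{proof}
Substitute \eqref{br} into $[e_{a,j}e_{j,b},e_{k,l}]=e_{a,j}[e_{j,b},e_{k,l}]+(-1)^{|jb||kl|}[e_{a,j},e_{k,l}]e_{j,b}$. The terms which contract $a$ or $b$ give the first line. The terms which contract $j$ have $j=k'$ or $j=l'$. They give the sum, because $\sigma_l(-1)^{|lb||kl|}=\sigma_k(-1)^{|kb||kl|}$. The terms $\zeta$, with $z=1$, give $R$.
\end{proof}

\subsection{The proof of \eqref{R1}}
By Lemma~\ref{P}, $[P_{i,i+1}^i,x_j^-]=0$ for $j\not\equiv i$, while
\[
[P_{i,i+1}^i,x_i^-]=\sigma_iP_{i,i}^i-\sigma_{i+1}P_{i+1,i+1}^i-d_id_{i+1}.
\]
Comparison with \eqref{ev3} proves \eqref{R1}.

\subsection{The proof of \eqref{R2}}
By Lemma~\ref{P}, $[D_a,x_j^+]=0$ for $a\not\equiv j,j+1$, while
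\[
[L_j,x_j^+]=P_{j,j+1}^j-d_jx_j^+,\qquad[L_{j+1},x_j^+]=-P_{j,j+1}^j+d_{j+1}x_j^+.
\]
Also $\frac12[d_j^2,x_j^+]=(\sigma_jd_j-\frac12)x_j^+$ and $\frac12[d_{j+1}^2,x_j^+]=(-\sigma_{j+1}d_{j+1}-\frac12)x_j^+$. Therefore
\[
[D_j,x_j^+]=\sigma_jP_{j,j+1}^j-\tfrac12x_j^+,\qquad[D_{j+1},x_j^+]=-\sigma_{j+1}P_{j,j+1}^j-\tfrac12x_j^+.
\]
It follows that $[T_j,x_j^+]=a_{j,j}X_j$ and $[T_{j\pm1},x_j^+]=a_{j\pm1,j}X_j\pm(\ve_1-\frac\hbar2)x_j^+$. The other $T_i$ commute with $x_j^+$. This is \eqref{R2}, since $a_{j\pm1,j}\beta_{j\pm1,j}=\mp(\ve_1-\frac\hbar2)$.

\subsection{The proof of \eqref{R3}}
If $j\not\equiv i,i\pm1$, both sides vanish by Lemma~\ref{P}. If $j=i$ and $x_i^+$ is odd, both sides vanish trivially. If $j=i$ and $x_i^+$ is even, Lemma~\ref{P} gives $[P_{i,i+1}^i,x_i^+]=\sigma_i(x_i^+)^2$, so both sides equal $2\hbar\sigma_i(x_i^+)^2$.

For adjacent nodes the relation is symmetric in $i$ and $j$, so we may take $j=i+1$. By Lemma~\ref{P}, the left side is
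\[
(\rho_i-\rho_{i+1})e_{i,i+2}+\hbar(P_{i,i+2}^i-P_{i,i+2}^{i+1})=\sigma_{i+1}(\ve_1e_{i,i+2}-\hbar x_i^+x_{i+1}^+).
\]
This equals the right side, because $\{x_i^+,x_{i+1}^+\}=2x_i^+x_{i+1}^+-e_{i,i+2}$.

\subsection{The proof of \eqref{R4}}
The $d_a$ commute with each other and with every $L_b$. So it suffices to show that $[L_a,L_b]=0$ for $a\not\equiv b$. Below, $a'$ denotes an integer congruent to $a$.

Let $k<b$. Apply Lemma~\ref{P} to $[L_a,e_{k,b}]$, and translate the indices of each term so that $k$ and $b$ appear. All the matrix units involved have distinct indices, so they are unchanged by translation. The result is
\begin{align*}
[L_a,e_{k,b}]={}&\delta(k\equiv a)P_{k,b}^{k-1}+\sigma_a\sum_{a':\,k<a'<b}(-1)^{|ka||ab|}e_{a',b}e_{k,a'}\\
&-\delta(k\equiv b)\frac{b-k}{N}\sigma_be_{a+k-b,a}.
\end{align*}
By \eqref{br},
\[
(-1)^{|ka||ab|}e_{a',b}e_{k,a'}=e_{k,a'}e_{a',b}-e_{k,b}+\delta(k\equiv b)\sigma_a\sigma_be_{a+k-b,a}.
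\]
If $k\equiv b$, exactly $(b-k)/N$ values of $a'$ lie between $k$ and $b$. So the terms $e_{a+k-b,a}$ cancel; this is the role of $z=1$. We obtain
\[
[L_a,e_{k,b}]=\delta(k\equiv a)P_{k,b}^{k-1}+\sigma_a\sum_{a':\,k<a'<b}(e_{k,a'}e_{a',b}-e_{k,b}).
\]
Put $W=\sum_{k<b}\sigma_ke_{b,k}[L_a,e_{k,b}]$. Since $\omega(L_a)=L_a$, the Leibniz rule gives $[L_a,L_b]=W-\omega(W)$. The previous formula gives
\begin{equation}\label{W}
W=\sigma_a\sum_{k,a':\,k<a'<b}\sigma_k\bigl(e_{b,a'}e_{a',k}e_{k,b}+e_{b,k}e_{k,a'}e_{a',b}-e_{b,k}e_{k,b}\bigr).
\end{equation}
The rearrangement is legitimate, because each $k$ contributes finitely many terms, and each of them has a right factor of degree $\deg e_{k,b}$, which tends to infinity as $k\to-\infty$. The anti-involution $\omega$ exchanges the first two terms in \eqref{W} and fixes the third. Hence $[L_a,L_b]=0$, and Theorem~\ref{Ev} is proved.\qed

\end{document}
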